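\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Universality of the Nazarov--Sodin constant]{A short proof of the universality of the Nazarov--Sodin constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sartori's theorem that the expected number of nodal components of a random spherical harmonic on $\Sp$ has the same leading asymptotics for all centred i.i.d.\ coefficients of unit variance and all orthonormal bases. The proof counts nodal domains through the reciprocal area of the domain that contains a random point.
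\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nodal domains of random spherical harmonics}
For $n\geq 1$, let $\Hn$ be the $(2n+1)$-dimensional space of real solutions of
$$\Delta h+n(n+1)h=0$$
on the unit sphere $\Sp$. For $h\in\Hn$, put
$$\N(h):=\text{number of connected components of } h^{-1}(0).$$
Courant's theorem gives $\N(h)=O(n^2)$, while examples of Lewy \cite{Lewy} show that $\N(h)$ can stay bounded as $n$ grows. The models of Berry \cite{Berry} and of Bogomolny and Schmit \cite{BS} predict that $n^2$ is the typical order. Nazarov and Sodin \cite{NS09} confirmed this: for a standard Gaussian element $h$ of $\Hn$, the ratio $\E[\N(h)]/n^2$ tends to a positive limit $c_{NS}$, the \emph{Nazarov--Sodin constant}.

Sartori \cite{Sar} discovered that the limit is unchanged when the Gaussian coefficients are replaced by random signs, or by any other centred i.i.d.\ variables of unit variance. Our aim is to give a simpler proof of this fact.

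\subsection{Statement of the main result}
Let $\rho$ be the uniform probability measure on $\Sp$. For each $n$, choose any basis $\{Y_k\}_{k=-n}^n$ of $\Hn$ that is orthonormal in $L^2(\rho)$, and set
\begin{equation}\label{eq:f}
f_n=\sum_{k=-n}^n a_ku_k,\qquad u_k=\frac{Y_k}{\sqrt{2n+1}}.
\end{equation}

\begin{thm}[Sartori]\label{thm:main}
Let the $a_k$ in \eqref{eq:f} be independent copies of a fixed real random variable with mean $0$ and variance $1$. Then
$$\E[\N(f_n)]=c_{NS}\,n^2(1+o(1)),\qquad n\to\infty.$$
\end{thm}

Our starting point is an exact formula. The \emph{nodal domains} of a function $h$ on the sphere or the plane are the components of $\{h\neq0\}$. Write $D_h(x)$ for the one containing $x$ and $|D_h(x)|$ for its area, and define
$$W(h,x):=\frac{1}{|D_h(x)|},$$
with $W(h,x)=0$ if $h(x)=0$ or if the area is infinite. For $h\in\Hn$, each nodal domain contributes exactly $1$ to the area integral of $W(h,\cdot)$. So the number of nodal domains is
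\begin{equation}\label{eq:count}
\D(h)=4\pi\int_{\Sp}W(h,x)\,d\rho(x).
\end{equation}
We pass to the limit in \eqref{eq:count} in two steps.
\begin{enumerate}
\item Seen at scale $1/n$ from a random point, $f_n$ converges in distribution to the Gaussian random plane wave $F$. This is a computation with characteristic functions. The estimate behind it, $\sum_k\int u_k^4\,d\rho\to0$, comes from raising the addition formula to the fourth power.
\item The area of the nodal domain of that point, multiplied by $n^2$, converges in distribution to $|D_F(0)|$, and it is bounded below. Hence $\E[\D(f_n)]/n^2$ converges. Euler's formula transfers the result from $\D$ to $\N$.
\end{enumerate}

\subsection{Discussion and related results}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{Sar}, and we keep its idea of a Gaussian limit around a random point. That proof counts the components inside discs of radius $R/n$, lets $n\to\infty$, and then lets $R\to\infty$. It therefore needs a bound on the nodal length, a comparison of local and global counts, an isotopy lemma with transversality at the boundary of the disc, and the planar theorem of Nazarov and Sodin \cite{NS16}. Here we follow the area of a single domain, and none of these is used. The central limit theorem in \cite{Sar} rests on the $L^4$ bound of Stanton and Weinstein \cite{SW}, on elliptic estimates and on the removal of an exceptional set of points. Lemma \ref{lem:four} and Bernstein's inequality replace all three. The results we quote without proof are classical, and even the Gaussian case of Theorem \ref{thm:main} is not assumed. As a by-product, Appendix \ref{app:mean} shows that $\N(f_n)/n^2\to c_{NS}$ in $L^1$.

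Several of the ideas come from elsewhere. Formula \eqref{eq:count} is the continuous form of the usual expression for the number of clusters per vertex in percolation \cite[Chapter 4]{Grim}. Nazarov and Sodin remark in \cite[Section 1.1.3]{NS16} that their constant for a stationary Gaussian field equals the expected reciprocal volume of the nodal domain of the origin; we base the whole proof on this expression. Areas of Gaussian nodal domains are studied in \cite{BW,BMW}.

Sampling at a random point goes back to Salem and Zygmund \cite{SZ}. It was applied to nodal domains by Bourgain \cite{Bou}, and to nodal volumes in \cite{AP,Gass,KSW}. Ingremeau \cite{Ing} developed it into a theory of local weak limits and, given a nodal length bound, deduced asymptotics for the number of nodal domains in dimension two. As he does, we obtain tightness from a Sobolev embedding. Controlling the domains that reach the boundary of a large region by a Rice-type bound is a standard device, see \cite{NS16,KW}. Finally, the expansion in Lemma \ref{lem:four} is the one behind the Welch bounds \cite{Welch,Tan}.

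\subsection{Notation}
By $A\lesssim B$ we mean that $A\le CB$ with an absolute constant $C$. The symbol $|A|$ stands for the area of a planar or spherical set, so $|\Sp|=4\pi$. Sums over $k$ run from $-n$ to $n$, and $\overset{d}{\to}$ denotes convergence in distribution as $n\to\infty$.

\section{Tools}
The three lemmas of this section are proved in Appendix \ref{app:lemmas}.

\subsection{Harmonic analysis tools}
We use the following familiar form of the Faber--Krahn inequality.

\begin{lem}\label{lem:area}
Every nodal domain $D$ of a function $h\in\Hn$ satisfies $|D|\gtrsim n^{-2}$.
\end{lem}

We also use Bernstein's inequality \cite[Theorem 1.22.1]{Szego}: a trigonometric polynomial $T$ of degree at most $n$ satisfies $\sup|T'|\le n\sup|T|$.

\subsection{Orthogonal polynomial tools}
Let $P_n$ be the Legendre polynomial with $P_n(1)=1$, and $J_0$ the Bessel function of order zero. We need the addition formula \cite[Chapter 9]{AAR}, the Mehler--Heine formula \cite[Theorem 8.1.1]{Szego} and the standard decay bound \cite[Section 7.3]{Szego}:
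\begin{align}
&\sum_k u_k(x)u_k(x')=P_n(x\cdot x') &&\text{for } x,x'\in\Sp,\label{eq:add}\\
&P_n(\cos(r/n))\to J_0(r) &&\text{locally uniformly in } r,\label{eq:MH}\\
&|P_n(\cos\theta)|\le\min\{1,(n\sin\theta)^{-1/2}\} &&\text{for } 0<\theta<\pi.\label{eq:decay}
\end{align}

\subsection{Probabilistic tools}
Give $C^1(\R^2)$ the topology of locally uniform convergence of functions and their gradients. This is a Polish space whose Borel $\sigma$-field is generated by the point evaluations. By Prokhorov's theorem, a tight sequence of random elements of it converges in distribution once its finite-dimensional distributions converge. By Skorokhod's theorem, a sequence that converges in distribution can be realised, together with its limit, on one probability space so that it converges almost surely. See \cite[Theorems 5.1 and 6.7]{Bil}.

\subsection{Gaussian field tools}
The \emph{random plane wave} $F$ is the smooth, centred, stationary Gaussian field on $\R^2$ with $\E[F(y)F(z)]=J_0(|y-z|)$.

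\begin{lem}\label{lem:wave}
Almost surely,
\begin{enumerate}
\item $F(0)\neq0$, and $F$ and $\nabla F$ have no common zero;
\item the domain $D_F(0)$ is either bounded or of infinite area.
\end{enumerate}
\end{lem}

Thanks to (2), we never have to decide whether $F$ has unbounded nodal domains.

\subsection{Topological tools}
When the $a_k$ are discrete, the zero set of $f_n$ may be singular with positive probability, so some care is needed in passing from $\D$ to $\N$. Call a nodal domain $D$ of $h\in\Hn$ \emph{regular} if $\nabla h$ does not vanish on $\partial D$, and let $\D^*(h)$ be the number of regular domains. Put $W^*(h,x)=W(h,x)$ if $x$ lies in a regular domain, and $W^*(h,x)=0$ otherwise. Then \eqref{eq:count} also holds for $\D^*$ and $W^*$.\footnote{All these quantities are Borel. A compact subset of $D_h(x)$ stays in that domain under small perturbations of $(h,x)$. Hence the area and diameter of $D_h(x)$, and the infimum of $|h|+|\nabla h|$ over it, are semicontinuous on $\{h(x)\ne0\}$. Regularity means that this infimum is positive. The function $\N$ is semialgebraic on $\Hn$.}

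\begin{lem}\label{lem:euler}
Every $h\in\Hn$ satisfies $\D^*(h)-1\le\N(h)\le\D(h)+1$.
\end{lem}

\section{Convergence in distribution}
Let $p=(1,0,0)$, and let $g\in SO(3)$ be a Haar distributed rotation, independent of the $a_k$. For every fixed $x\in\Sp$, the point $gx$ has law $\rho$. Theorem \ref{thm:main} will follow from the next statement.

\begin{prop}\label{prop:W}
Both $n^{-2}W(f_n,gp)$ and $n^{-2}W^*(f_n,gp)$ converge in distribution to $W(F,0)$.
\end{prop}

\subsection{Convergence of the rescaled field}
We work in rescaled longitude and latitude,
$$\psi_n(s,t)=\Big(\cos\frac sn\cos\frac tn,\ \sin\frac sn\cos\frac tn,\ \sin\frac tn\Big),\qquad (s,t)\in\R^2.$$
The map $\psi_n$ sends $\R^2$ onto $\Sp$ and $0$ to $p$. On $(-n,n)^2$ it is a diffeomorphism onto its image, with Jacobian $n^{-2}\cos(t/n)$. In particular,
\begin{equation}\label{eq:jac}
n^2|\psi_n(A)|\to|A|\qquad\text{for every bounded Borel set }A\subset\R^2.
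\end{equation}

\begin{prop}\label{prop:field}
Let $F_n=f_n\circ g\circ\psi_n$. Then $F_n\overset{d}{\to}F$ in $C^1(\R^2)$.
\end{prop}

We prove this in Section \ref{sec:field}, after deducing Proposition \ref{prop:W} from it.

\subsection{Proof of Proposition \ref{prop:W}}\label{sec:W}
Note that $W(f_n,gp)=W(f_n\circ g,p)$, that the same holds for $W^*$, and that $F_n$ determines $f_n\circ g$. By Proposition \ref{prop:field} and Skorokhod's theorem, we may thus replace $f_n\circ g$ by random $h_n\in\Hn$ with the same laws such that, almost surely,
$$h_n\circ\psi_n\to F\quad\text{in }C^1(\R^2).$$
Fix an outcome for which this convergence and the conclusions of Lemma \ref{lem:wave} hold. Changing all signs if necessary, assume $F(0)>0$. Put $D=D_F(0)$ and $D_n=D_{h_n}(p)$, which is defined for large $n$. It suffices to show that $n^2|D_n|\to|D|$ and that, if $|D|<\infty$, the domain $D_n$ is regular for large $n$.

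Let $K\subset D$ be a compact connected set containing $0$. For large $n$ we have $h_n\circ\psi_n>0$ on $K$, so $\psi_n(K)\subset D_n$. Such sets $K$ exhaust $D$, and \eqref{eq:jac} gives
$$\liminf_{n\to\infty} n^2|D_n|\ge|D|.$$
This settles the case $|D|=\infty$.

If $|D|<\infty$, then $D$ is bounded by Lemma \ref{lem:wave}(2). By Lemma \ref{lem:wave}(1) and the implicit function theorem, near each point of $\partial D$ the zero set of $F$ is an arc, with $D$ on one side and $F<0$ on the other. Hence $|\partial D|=0$ and, for all small $\varepsilon>0$, we have $F<0$ on the boundary of the open $\varepsilon$-neighbourhood $U_\varepsilon$ of $D$. For large $n$, the function $h_n\circ\psi_n$ is then also negative on $\partial U_\varepsilon$, and it has no common zero with its gradient in $\overline{U_\varepsilon}$. So $D_n$ is contained in $\psi_n(U_\varepsilon)$ and is regular. By \eqref{eq:jac},
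$$\limsup_{n\to\infty} n^2|D_n|\le|U_\varepsilon|,$$
and $|U_\varepsilon|\to|\overline D|=|D|$ as $\varepsilon\to0$. \qed

\section{Proof of Proposition \ref{prop:field}}\label{sec:field}

\subsection{A fourth moment bound}
The following estimate says that, whatever the basis, all the $u_k$ are small at a typical point.

\begin{lem}\label{lem:four}
We have $\sum_k\int u_k^4\,d\rho\lesssim n^{-1/4}$.
\end{lem}

\begin{proof}
Raise \eqref{eq:add} to the fourth power and integrate in both variables:
$$\iint P_n(x\cdot x')^4\,d\rho(x)\,d\rho(x')=\sum_{i,j,k,l}\Big(\int u_iu_ju_ku_l\,d\rho\Big)^2\ge\sum_k\Big(\int u_k^4\,d\rho\Big)^2.$$
By \eqref{eq:decay}, the left side is
\begin{equation}\label{eq:P4}
\frac12\int_0^\pi P_n(\cos\theta)^4\sin\theta\,d\theta\le\frac12\int_0^\pi(n\sin\theta)^{-3/2}\sin\theta\,d\theta\lesssim n^{-3/2}.
\end{equation}
The Cauchy--Schwarz inequality over the $2n+1$ values of $k$ finishes the proof.
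\end{proof}

\subsection{Step I: Tightness}
By \eqref{eq:add}, the covariance of $F_n$ given $g$ is
$$K_n(y,z):=\E[F_n(y)F_n(z)\mid g]=P_n(\psi_n(y)\cdot\psi_n(z)).$$
This is a trigonometric polynomial of degree at most $n$ in each coordinate of $y/n$ and of $z/n$, and $|K_n|\le1$. Applying Bernstein's inequality once for each derivative, we get
$$\E\big[|\partial^\alpha F_n(y)|^2\big]=\partial_y^\alpha\partial_z^\alpha K_n(y,z)\big|_{z=y}\le1$$
for all multi-indices $\alpha$. So the Sobolev norm on the disc $B_m=\{|y|<m\}$ satisfies $\E\|F_n\|_{H^3(B_m)}^2\lesssim m^2$. By Markov's inequality, for any $A>0$, outside an event of probability $O(A^{-2})$ we have
$$\|F_n\|_{H^3(B_m)}\le Am^2\qquad\text{for all }m=1,2,\dots$$
These bounds define a relatively compact subset of $C^1(\R^2)$, because each embedding $H^3(B_m)\subset C^1(\overline{B_m})$ is compact. Thus $(F_n)$ is tight.

\subsection{Step II: Finite-dimensional distributions}\label{sec:fdd}
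Fix $y_1,\dots,y_d\in\R^2$ and $t_1,\dots,t_d\in\R$, and write
$$S_n:=\sum_{j=1}^d t_jF_n(y_j)=\sum_k a_kw_k,\qquad w_k:=\sum_{j=1}^d t_j\,u_k(g\psi_n(y_j)).$$
The spherical distance between $\psi_n(y_i)$ and $\psi_n(y_j)$ is $(|y_i-y_j|+o(1))/n$. So \eqref{eq:MH} shows that the non-random number
$$\sigma_n^2:=\sum_kw_k^2=\sum_{i,j}t_it_jK_n(y_i,y_j)$$
tends to the variance $\sigma^2$ of $\sum_jt_jF(y_j)$. Each point $g\psi_n(y_j)$ has law $\rho$, so H\"older's inequality and Lemma \ref{lem:four} give
$$\E\sum_kw_k^4\le d^3\sum_jt_j^4\sum_k\int u_k^4\,d\rho\to0.$$

The characteristic function $\varphi(s)=\E[e^{isa_0}]$ is bounded, and equals $1-s^2/2+o(s^2)$ near $0$. Hence for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
$$|\varphi(s)-e^{-s^2/2}|\le\varepsilon s^2+C_\varepsilon s^4\qquad\text{for all }s\in\R.$$
Since $|\prod z_k-\prod z_k'|\le\sum|z_k-z_k'|$ for complex numbers of modulus at most $1$,
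\begin{equation}\label{eq:char}
\Big|\prod_k\varphi(w_k)-\exp\Big(-\frac12\sum_kw_k^2\Big)\Big|\le\varepsilon\sum_kw_k^2+C_\varepsilon\sum_kw_k^4.
\end{equation}
The product on the left is $\E[e^{iS_n}\mid g]$. Taking expectations, and letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $\E[e^{iS_n}]\to e^{-\sigma^2/2}$. By L\'evy's continuity theorem, the finite-dimensional distributions of $F_n$ converge to those of $F$. With Step I, this proves Proposition \ref{prop:field}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
By Lemma \ref{lem:area}, the two sequences in Proposition \ref{prop:W} are bounded by an absolute constant, so their expectations converge. As $gp$ has law $\rho$ and is independent of $f_n$, formula \eqref{eq:count} gives
$$\frac{\E[\D(f_n)]}{n^2}=4\pi\,\E\big[n^{-2}W(f_n,gp)\big]\longrightarrow c:=4\pi\,\E\Big[\frac1{|D_F(0)|}\Big],$$
and in the same way $\E[\D^*(f_n)]/n^2\to c$. Lemma \ref{lem:euler} now yields
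$$\E[\N(f_n)]/n^2\to c.$$
The number $c$ depends neither on the bases nor on the law of the coefficients. Taking Gaussian coefficients, we see that $c=c_{NS}$.

For completeness we recall why $c>0$, by the barrier argument of \cite{NS09}. The field $F(y)-F(0)J_0(|y|)$ is independent of $F(0)$, and $J_0(3)<0$. So with positive probability $F(0)$ is positive and so large that $F<0$ on the circle $|y|=3$. On this event $|D_F(0)|\le9\pi$. \qed

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:area}]
Norms here refer to the area measure. The function $v=h\mathbf 1_D$ is Lipschitz, with $\nabla v=\mathbf 1_D\nabla h$ almost everywhere. By Green's formula,
$$\|\nabla v\|_2^2=\int\nabla h\cdot\nabla v=n(n+1)\|v\|_2^2,$$
so $\|\nabla(v^2)\|_1\le2\|v\|_2\|\nabla v\|_2\lesssim n\|v^2\|_1$. The Cauchy--Schwarz inequality and the Sobolev embedding $W^{1,1}(\Sp)\subset L^2(\Sp)$ then give
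\[
\|v^2\|_1\le|D|^{1/2}\|v^2\|_2\lesssim|D|^{1/2}\big(\|v^2\|_1+\|\nabla(v^2)\|_1\big)\lesssim n|D|^{1/2}\|v^2\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wave}]
(1) The Gaussian vector $(F(y),\nabla F(y))$ has covariance matrix $\operatorname{diag}(1,\frac12,\frac12)$. In particular $F(0)\ne0$ almost surely. The second claim follows from Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $C^1$ random field $\R^2\to\R^3$ whose values have uniformly bounded densities almost surely has no zero.

(2) Put $V(y)=W(F,y)$ if $y$ lies in an unbounded nodal domain, and $V(y)=0$ otherwise. Let $Q=[0,L]^2$, and let $M$ be the number of zeros of $F$ on $\partial Q$. Each unbounded domain contributes at most $1$ to $\int_QV$, and it contributes only if it meets $\partial Q$. At most $M+1$ domains meet $\partial Q$, so $\int_QV\le M+1$.

By Rice's formula \cite[Chapter 3]{AW}, a smooth centred stationary Gaussian process $X$ of unit variance has on average $\pi^{-1}\E[X'(0)^2]^{1/2}$ zeros per unit length. Using this on the four sides of $Q$, together with the stationarity of $V$, we find
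$$L^2\,\E[V(0)]=\E\int_QV\le\frac{4L}{\pi\sqrt2}+1.$$
Letting $L\to\infty$ shows that $V(0)=0$ almost surely, which is (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:euler}]
If $h\equiv0$, then $\N(h)=1$ and $\D(h)=\D^*(h)=0$. Otherwise, by Cheng's theorem \cite{Cheng}, the set $Z=h^{-1}(0)$ is a smooth curve away from finitely many points, at each of which finitely many smooth arcs cross. After placing a vertex on each smooth closed component, we may view $Z$ as a finite graph with $v$ vertices, all of degree at least $2$, and hence with $e\ge v$ edges. Euler's formula gives
$$\D(h)=1+\N(h)+e-v\ge1+\N(h).$$

For the other inequality, let $Z'$ be the union of those components of $Z$ on which $\nabla h$ does not vanish. It consists of at most $\N(h)$ disjoint simple closed curves, so $\Sp\setminus Z'$ has at most $\N(h)+1$ components. If $D$ is a regular domain, then $\partial D$ is closed and, by the implicit function theorem, relatively open in $Z$. Hence $\partial D\subset Z'$, so $D$ is a component of $\Sp\setminus Z'$. Thus $\D^*(h)\le\N(h)+1$.
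\end{proof}

\section{Convergence in mean}\label{app:mean}
This appendix is not needed for Theorem \ref{thm:main}. It shows that running the proof with two random points gives a law of large numbers.

\begin{prop}
Under the assumptions of Theorem \ref{thm:main}, $\E\big|\N(f_n)/n^2-c_{NS}\big|\to0$.
\end{prop}

\begin{proof}
Let $g'$ be a Haar rotation independent of $g$ and the $a_k$, and let $F_n'=f_n\circ g'\circ\psi_n$. The pair $(F_n,F_n')$ is tight by Step I. Define $w_k'$ and $\sigma_n'$ as in Section \ref{sec:fdd}, using $g'$ and coefficients $t_j'$. Then $\E\sum_k(w_k+w_k')^4\to0$ and
$$\sum_k(w_k+w_k')^2=\sigma_n^2+(\sigma_n')^2+2\sum_{i,j}t_it_j'\,P_n\big(g\psi_n(y_i)\cdot g'\psi_n(y_j)\big).$$
The last sum tends to $0$ in $L^4$ by \eqref{eq:P4}. So \eqref{eq:char}, applied to $w_k+w_k'$, shows that $(F_n,F_n')\overset{d}{\to}(F,F')$, where $F'$ is an independent copy of $F$.

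Apply Skorokhod's theorem to the pair and the argument of Section \ref{sec:W} to each coordinate. By \eqref{eq:count} and bounded convergence,
$$\frac{\E[\D(f_n)^2]}{n^4}=(4\pi)^2\,\E\big[n^{-4}W(f_n,gp)\,W(f_n,g'p)\big]\to c_{NS}^2.$$
Since also $\E[\D(f_n)]/n^2\to c_{NS}$, we get $\D(f_n)/n^2\to c_{NS}$ in $L^2$. Finally, Lemma \ref{lem:euler} bounds $|\N(f_n)-\D(f_n)|$ by $\D(f_n)-\D^*(f_n)+1$, whose expectation is $o(n^2)$ by Section \ref{sec:main}.
\end{proof}

\end{document}
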